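# Implicit Renewal Theory on Trees without the Renewal Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the implicit renewal theorem on trees of Jelenković and Olvera-Cravioto, under its original hypotheses. An algebraic identity for $x/(1+x)$ shows that $t^\alpha P(R>t)$ has a limit, and a real Laplace transform gives its value. No renewal theorem is used. We also derive the power tails of the linear, homogeneous and maximum recursions from a single moment inequality.

*Keywords:* implicit renewal theory; weighted branching processes; stochastic fixed point equations; power laws.

*MSC:* Primary 60H25. Secondary 60J80, 60K05.

## 1. Introduction

Consider the distributional equation
$$R\stackrel{\mathcal D}{=}\sum_{i=1}^N C_iR_i+Q. \tag{1}$$
Here $(Q,N,C_1,C_2,\dots)$ has nonnegative entries, $N$ may be infinite, and the $R_i$ are copies of $R$, independent of each other and of that vector. For $N\equiv1$ the solution is a perpetuity, whose power tails were found by Kesten [14] and Grincevičius [8]. Goldie [7] obtained these tails from a general principle, his implicit renewal theorem. Jelenković and Olvera-Cravioto [11] extended the principle to arbitrary $N$. Their extension is the main theorem of [11], and our purpose is to simplify its proof.

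The proofs known to us [11, 12] follow Goldie's scheme, of which Kevei [15] gives a compact account for $N\equiv1$. The function $r(t)=e^{\alpha t}P(R>e^t)$ satisfies a renewal equation with an integrable forcing term. One smooths the equation to make that term directly Riemann integrable, iterates it, and shows that the remainder vanishes. One then quotes the key renewal theorem for two-sided random walks, and finally removes the smoothing with a Tauberian lemma. Other approaches exist for particular recursions, but they rest on nonlinear renewal theory [4] or on the Markov renewal theorem [2].

In Section 3 we restate the theorem as Theorem 3.1 and prove it without iterating the equation. We rewrite the equation for the bounded function $f=r/(1+r)$ and integrate once. This shows that the increments of $f$ are square integrable, and the convergence of $f$ follows. The argument needs only elementary integration theory and the fact that a subgroup of $\mathbb R$ is cyclic or dense. In particular, the key renewal theorem is not replaced by Wiener's theorem, the Choquet–Deny theorem, a coupling or a compactness argument.

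Several ingredients are borrowed. The change of measure, the renewal equation and the use of the monotonicity of the tail come from [7, 11]. Composing a solution with a concave function and keeping the defect in Jensen's inequality is the idea of the general relative entropy method of Michel, Mischler and Perthame [18]. Our group of shifts plays the role of the group of periods in [3]. Deducing convergence from vanishing increments and an integrated renewal equation is classical; see [5], [6, Chapter XI] and, recently, [16]. The transform identity in our last step appears in [1], where it is used to study the positivity of the constant. What we have not found in the literature is the direct $L^2$ estimate for $r/(1+r)$ as a route to the theorem.

Sections 4 and 5 recover the three tail theorems that [11] derives from its main theorem. One inequality, Lemma 4.1, both verifies the hypothesis of Theorem 3.1 and bounds the moments of the solutions. It combines two devices from [11]: comparison with the largest summand, and expansion of an integer power followed by Jensen's inequality. The latter goes back to Kahane and Peyrière [13]. Section 6 contains some closing comments, and the lemmas needed for the applications are proved in Section 7.

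## 2. Model description

Fix a nonnegative random vector $(Q,N,C_1,C_2,\dots)$ with $N\in\{0,1,2,\dots\}\cup\{\infty\}$. Its entries may be dependent. Empty sums and suprema are zero, $0^\alpha\log0=0$, and $\|Y\|_p=(E[|Y|^p])^{1/p}$. For $\beta>0$ put
$$\rho_\beta=E\Big[\sum_{i=1}^N C_i^\beta\Big].$$
A measure on $\mathbb R$ is *nonarithmetic* if it is not concentrated on $\lambda\mathbb Z$ for any $\lambda>0$. The basic assumption on the weights and on the exponent $\alpha>0$ is the following.

**(A)** We have $\rho_\alpha=1$ and $\mu:=E\big[\sum_{i=1}^N C_i^\alpha\log C_i\big]\in(0,\infty)$. For some $j\ge1$, the measure $P(\log C_j\in du,\,C_j>0,\,N\ge j)$ is nonzero and nonarithmetic.

The tree itself is needed only in the applications. Attach independent copies $(Q_{\mathbf i},N_{\mathbf i},C_{(\mathbf i,1)},C_{(\mathbf i,2)},\dots)$ of the vector to all finite sequences $\mathbf i$ of positive integers, with the original vector at the empty sequence $\emptyset$. Define generations and weights by
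$$\mathcal T_0=\{\emptyset\},\qquad \mathcal T_{n+1}=\{(\mathbf i,j):\mathbf i\in\mathcal T_n,\ 1\le j\le N_{\mathbf i}\},\qquad \Pi_\emptyset=1,\qquad \Pi_{(\mathbf i,j)}=\Pi_{\mathbf i}C_{(\mathbf i,j)},$$
and let $\mathcal T=\bigcup_n\mathcal T_n$. Conditioning on one generation at a time gives
$$E\Big[\sum_{\mathbf i\in\mathcal T}(Q_{\mathbf i}\Pi_{\mathbf i})^\beta\Big]=E[Q^\beta]\sum_{n=0}^\infty\rho_\beta^n. \tag{2}$$

## 3. Implicit renewal theorem on trees

The weights enter the proof only through one real random variable. When $\rho_\alpha=1$, the formula
$$E[\varphi(X)]=E\Big[\sum_{i=1}^N C_i^\alpha\,\varphi(\log C_i)\Big],\qquad \varphi\ge0\text{ measurable}, \tag{3}$$
defines the law of a random variable $X$. Terms with $C_i=0$ are omitted.

**Lemma 3.1.** *Assume (A), and let $E\big[\sum_{i=1}^N C_i^\gamma\big]<\infty$ for some $0\le\gamma<\alpha$. Fix $0<\sigma<\alpha-\gamma$. Then $X$ is nonarithmetic and integrable, with mean $\mu$. Moreover, $E[e^{-sX}]=\rho_{\alpha-s}<\infty$ for $0<s\le\sigma$, and*
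$$\lim_{s\downarrow0}\frac{1-\rho_{\alpha-s}}{s}=\mu. \tag{4}$$

*Proof.* If $X\in\lambda\mathbb Z$ a.s., then by (3) the measure in (A) is concentrated on $\lambda\mathbb Z$, which is excluded. The bound $c^{\alpha-s}\le c^\gamma+c^\alpha$ gives $E[e^{-sX}]=\rho_{\alpha-s}<\infty$. Hence $X^-$ is integrable, and $E[X]=\mu$ by (3). Finally, $(1-e^{-sX})/s$ increases to $X$ as $s\downarrow0$, so (4) follows by monotone convergence. $\square$

**Theorem 3.1** (Jelenković and Olvera-Cravioto [11]). *Assume (A), and let $E\big[\sum_{i=1}^N C_i^\gamma\big]<\infty$ for some $0\le\gamma<\alpha$. Let $R\ge0$ be independent of $(N,C_1,C_2,\dots)$, with $E[R^\beta]<\infty$ for all $0<\beta<\alpha$. Put*
$$\Delta(v)=P(R>v)-E\Big[\sum_{i=1}^N 1(C_iR>v)\Big],$$
*and suppose that*
$$\int_0^\infty|\Delta(v)|\,v^{\alpha-1}dv<\infty. \tag{5}$$
*Then*
$$\lim_{v\to\infty}v^\alpha P(R>v)=H:=\frac1\mu\int_0^\infty\Delta(v)\,v^{\alpha-1}dv\in[0,\infty). \tag{6}$$

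**Remarks.** (i) In [11] the conclusion is written $P(R>v)\sim Hv^{-\alpha}$, with $H=0$ allowed. For a real-valued $R$, apply the theorem to $R^+$.

(ii) The moments of $R$ enter only in Step 3 below, and the limit exists in $[0,\infty]$ without them. It can then be infinite. For example, suppose that $N$ and the $C_i$ are bounded by a constant, that $\rho_\kappa=1$ for some $0<\kappa<\alpha$, and that $P(R>v)=\min(1,v^{-\kappa})$. Then $\Delta$ is bounded and vanishes for large $v$, so (5) holds, but $v^\alpha P(R>v)\to\infty$.

*Proof of Theorem 3.1.* Let $r(t)=e^{\alpha t}P(R>e^t)$ and $g(t)=e^{\alpha t}\Delta(e^t)$ for $t\in\mathbb R$. By (5), $g$ is integrable, and $\int g=\mu H$. Conditioning on the weights and using (3), we get
$$r(t)-E[r(t-X)]=g(t). \tag{7}$$

Set $f=r/(1+r)$. Then $0\le f(t)\le\min(1,e^{\alpha t})$. Also,
$$f(t+h)\le f(t)+\alpha h,\qquad h\ge0, \tag{8}$$
because $r(t+h)\le e^{\alpha h}r(t)$ and, for $x\ge 0$, the function $h\mapsto xe^{\alpha h}/(1+xe^{\alpha h})$ has derivative at most $\alpha$.

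*Step 1: an $L^2$ estimate.* For $x,y\ge0$,
$$\frac{x}{1+x}-\frac{y}{1+y}=\frac{x-y}{(1+x)^2}+(1+y)\Big(\frac{x}{1+x}-\frac{y}{1+y}\Big)^2.$$
Put $x=r(t)$ and $y=r(t-X)$, and take expectations. By (7), for almost every $t$,
$$f(t)-E[f(t-X)]=\frac{g(t)}{(1+r(t))^2}+D(t),\qquad\text{where } D(t)\ge E\big[(f(t)-f(t-X))^2\big].$$
Both terms on the left are integrable over $(-\infty,T]$, since $\int_{-\infty}^{T-X}f\le\int_{-\infty}^Tf+|X|$. Integrating, with the usual convention $\int_0^X=-\int_X^0$, we obtain
$$J(T):=E\Big[\int_0^Xf(T-h)\,dh\Big]=\int_{-\infty}^T\frac{g(t)}{(1+r(t))^2}\,dt+\int_{-\infty}^TD(t)\,dt. \tag{9}$$
Now $|J(T)|\le E|X|$, $g$ is integrable and $D\ge0$. Therefore $\int_{\mathbb R}D<\infty$. It follows that $J(T)$ converges as $T\to\infty$, and that
$$E\Big[\int_{\mathbb R}(f(t)-f(t-X))^2\,dt\Big]<\infty. \tag{10}$$

*Step 2: existence of the limit.* The set
$$G=\{k\in\mathbb R:\ f(\cdot+k)-f\in L^2(\mathbb R)\}$$
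is an additive group, and $X\in G$ a.s. by (10). Since $X$ is nonarithmetic, $G$ is dense.

Given $h\in\mathbb R$ and $\delta>0$, choose $k\in G\cap[h-2\delta,h-\delta]$. For $u\in[t,t+\delta]$, inequality (8) gives $f(t+h)\le f(u+k)+2\alpha\delta$ and $f(t)\ge f(u)-\alpha\delta$. Hence
$$f(t+h)-f(t)\le3\alpha\delta+\frac1\delta\int_t^{t+\delta}\big(f(u+k)-f(u)\big)\,du.$$
The integrand belongs to $L^2(\mathbb R)$, so the integral tends to zero as $t\to\infty$, by the Cauchy–Schwarz inequality. Thus $\limsup_{t\to\infty}(f(t+h)-f(t))\le0$ for every real $h$. Using this for both $h$ and $-h$ shows that $f(t+h)-f(t)\to0$. By dominated convergence,
$$J(T)-\mu f(T)=E\Big[\int_0^X\big(f(T-h)-f(T)\big)\,dh\Big]\longrightarrow0.$$
Since $J$ converges and $\mu>0$, so does $f$. Consequently $r=f/(1-f)$ has a limit $\ell\in[0,\infty]$ at $+\infty$.

*Step 3: value of the limit.* Take $\sigma$ as in Lemma 3.1. For $0<s\le\sigma$,
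$$\hat r(s):=\int_{\mathbb R}e^{-st}r(t)\,dt=\frac{E[R^{\alpha-s}]}{\alpha-s}<\infty.$$
By Tonelli's theorem, the same transform of $E[r(t-X)]$ equals $\rho_{\alpha-s}\hat r(s)<\infty$. So (7) shows that $e^{-st}g(t)$ is integrable and that
$$\frac{1-\rho_{\alpha-s}}{s}\cdot s\hat r(s)=\int_{\mathbb R}e^{-st}g(t)\,dt.$$
Let $s\downarrow0$. The right side tends to $\mu H$, with $(1+e^{-\sigma t})|g(t)|$ as a dominating function. The first factor on the left tends to $\mu$ by (4).

The second factor tends to $\ell$, whether $\ell$ is finite or not. Indeed, the half-line $t<0$ contributes at most $s/(\alpha-s)$. The rest is the average of the locally bounded function $r$ against the probability density $se^{-st}$ on $(0,\infty)$, whose mass escapes to infinity. Therefore $\ell=H$. $\square$

## 4. The linear recursion: $R=\sum_{i=1}^NC_iR_i+Q$

Given $R\ge0$, let $R_1,R_2,\dots$ be iid copies of $R$, independent of $(Q,N,C_1,C_2,\dots)$. Write
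$$S=Q+\sum_{i=1}^NC_iR_i,\qquad M=\bigvee_{i=1}^NC_iR_i,$$
where $\bigvee$ denotes the supremum. We combine the moment assumptions of [11] into one condition.

**(B)** We have $E[Q^\alpha]<\infty$, and $E\big[\big(\sum_{i=1}^NC_i^b\big)^{\alpha/b}\big]<\infty$ for some $b\in(0,1]$ with $b<\alpha$.

The two cases in [11] are $b=1$ when $\alpha>1$, and $b=\alpha/(1+\epsilon)$ when $\alpha\le1$. Condition (B) implies $\rho_b<\infty$, so we may take $\gamma=b$ in Section 3. Under (A) and (B), the limit (4) then shows that
$$\rho_\beta<1\quad\text{for all }\beta<\alpha\text{ sufficiently close to }\alpha. \tag{11}$$

### 4.1. Moment estimates

The three lemmas of this section are proved in Section 7. The first controls the gap between the sum and the maximum by a moment of $R$ of lower order.

**Lemma 4.1.** *Let $a>1$ and $p=\lceil a\rceil$. Suppose that $\|R\|_{p-1}<\infty$ and $\|Q+\sum_{i=1}^NC_i\|_a<\infty$. Then $S<\infty$ a.s., and*
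$$E[S^a-M^a]\le(a+1)\,E\Big[\Big(Q+\|R\|_{p-1}\sum_{i=1}^NC_i\Big)^a\Big].$$

This yields the moments of the iterates of (1).

**Lemma 4.2.** *Assume (A) and (B), with $\alpha>1$ and $\rho_1\le1$. Let $Z_0,Z_1,\dots\ge0$ satisfy $E[Z_0^\alpha]<\infty$, $\sup_nE[Z_n]<\infty$ and*
$$Z_{n+1}\stackrel{\mathcal D}{=}Q+\sum_{i=1}^NC_iZ_{n,i},$$
*where the $Z_{n,i}$ are iid copies of $Z_n$, independent of $(Q,N,C_1,C_2,\dots)$. Then $\sup_nE[Z_n^\beta]<\infty$ for all $0<\beta<\alpha$.*

### 4.2. Main result

Lemma 4.1 also verifies (5) for every recursion that lies between the maximum and the sum.

**Lemma 4.3.** *Assume (A) and (B). Let $R\ge0$ satisfy $E[R^\beta]<\infty$ for all $0<\beta<\alpha$. Suppose that $R\stackrel{\mathcal D}{=}\Psi$ for some random variable $\Psi$ with $M\le\Psi\le S$. Then (5) and (6) hold, and*
$$H=\frac1{\alpha\mu}\,E\Big[\Psi^\alpha-\sum_{i=1}^N(C_iR_i)^\alpha\Big], \tag{12}$$
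*where the expectation converges absolutely.*

**Theorem 4.1** ([11]). *Assume (A) and (B), and, if $\alpha>1$, that $\rho_1<1$. Then $R=\sum_{\mathbf i\in\mathcal T}Q_{\mathbf i}\Pi_{\mathbf i}$ is an a.s. finite solution of (1). It satisfies (6), and (12) holds with $\Psi=S$.*

*Proof.* Splitting the sum at the root shows that $R$ solves (1). By Lemma 4.3, it suffices to prove that $E[R^\beta]<\infty$ for $\beta<\alpha$ close to $\alpha$.

If $\alpha\le1$, then $R^\beta\le\sum_{\mathbf i\in\mathcal T}(Q_{\mathbf i}\Pi_{\mathbf i})^\beta$, which has finite mean by (2) and (11).

If $\alpha>1$, let $Z_n$ be the part of $R$ contributed by generations $0,\dots,n$. Then $Z_0=Q$, and $E[Z_n]\le E[Q]/(1-\rho_1)$ by (2). Lemma 4.2 applies, and monotone convergence completes the proof. $\square$

### 4.3. The homogeneous recursion

We now take $Q\equiv0$ and $\rho_1=1$. Power tails in this case are due to Guivarc'h [9], Liu [17] and Iksanov [10]. We prove the version given in [11].

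**Theorem 4.2.** *Let $Q\equiv0$, $\alpha>1$ and $\rho_1=\rho_\alpha=1$. Assume the nonarithmetic condition in (A), together with*
$$E\Big[\Big(\sum_{i=1}^NC_i\Big)^\alpha\Big]<\infty,\qquad E\Big[\sum_{i=1}^NC_i^\alpha\log^+C_i\Big]<\infty.$$
*Then (1) has a solution $R\ge0$ with mean one that satisfies (6), and (12) holds with $\Psi=S$. If $P\big(\sum_{i=1}^N1(C_i>0)\ge2\big)>0$, then $H>0$.*

*Proof.* The variable $X$ in (3) is nonarithmetic, hence nonconstant. It satisfies $E[X^+]<\infty$ and $E[e^{-(\alpha-1)X}]=\rho_1=1$. So $X$ is integrable, and the strict form of Jensen's inequality gives $\mu>0$. Thus (A) holds, and so does (B) with $b=1$.

The sequence $Z_n=\sum_{\mathbf i\in\mathcal T_n}\Pi_{\mathbf i}$ is a martingale with mean one. It satisfies $Z_{n+1}=\sum_{i=1}^NC_iZ_{n,i}$, where $Z_{n,i}$ is the corresponding sum in the subtree rooted at $i$. By Lemma 4.2, it is bounded in $L^\beta$ for every $\beta<\alpha$. It therefore converges a.s. and in $L^1$ to a limit $R$ with mean one and finite moments of all orders below $\alpha$.

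With $R_i=\lim_nZ_{n,i}$ we have
$$E\Big|\sum_{i=1}^NC_i(Z_{n,i}-R_i)\Big|\le E|Z_n-R|\to0.$$
Hence $R$ solves (1), and Lemma 4.3 applies.

The variable inside the expectation in (12) is nonnegative, and it is positive when two of the terms $C_iR_i$ are positive. Since $P(R>0)>0$, this proves the last assertion. $\square$

## 5. The maximum recursion: $R=\big(\bigvee_{i=1}^NC_iR_i\big)\vee Q$

No further estimate is needed for this equation.

**Theorem 5.1** ([11]). *Assume (A) and (B). Then $R=\bigvee_{\mathbf i\in\mathcal T}Q_{\mathbf i}\Pi_{\mathbf i}$ is an a.s. finite solution of $R\stackrel{\mathcal D}{=}M\vee Q$. It satisfies (6), and (12) holds with $\Psi=M\vee Q$.*

*Proof.* The equation follows by splitting the supremum at the root. For every $\beta>0$ we have $R^\beta\le\sum_{\mathbf i\in\mathcal T}(Q_{\mathbf i}\Pi_{\mathbf i})^\beta$. By (2) and (11), $R$ has finite moments of all orders below $\alpha$. Now apply Lemma 4.3. $\square$

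## 6. Other recursions and concluding remarks

Lemma 4.3 also covers the equation $R\stackrel{\mathcal D}{=}M+Q$, which is mentioned at the end of [11]. A solution is the supremum, over finite paths from the root, of the sum of $Q_{\mathbf i}\Pi_{\mathbf i}$ along the path. It is bounded by the solution in Theorem 4.1. Under the hypotheses of that theorem it therefore satisfies (6) and (12), with $\Psi=M+Q$.

The later paper [12] extends Theorem 3.1 to signed weights, to lattice weights and to $\mu=\infty$. We have not treated those extensions.

## 7. Proofs

### 7.1. Moment estimates

*Proof of Lemma 4.1.* Let $\mathcal F=\sigma(Q,N,C_1,C_2,\dots)$. Set $Y_0=y_0=Q$, and for $1\le i\le N$ set $Y_i=C_iR_i$ and $y_i=C_i\|R\|_{p-1}$. Write $\Lambda=\sum_iy_i$. Since $E[S\mid\mathcal F]\le\Lambda<\infty$, the sum $S$ is a.s. finite.

The variable $V=S^p-\sum_iY_i^p$ is the sum of the products $Y_{i_1}\cdots Y_{i_p}$ whose indices are not all equal. In such a product each $R_i$ occurs at most $p-1$ times. By independence and Jensen's inequality, its conditional mean given $\mathcal F$ is at most $y_{i_1}\cdots y_{i_p}$. Hence $E[V\mid\mathcal F]\le\Lambda^p$. Since $a/p\le1$, Jensen's inequality gives
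$$E[V^{a/p}]\le E[\Lambda^a].$$

Write $M\vee Q=\theta S$ with $\theta\in[0,1]$. Then $\sum_iY_i^p\le\theta S\sum_iY_i^{p-1}\le\theta S^p$, so $V\ge(1-\theta)S^p$. Therefore
$$S^a-(M\vee Q)^a=(1-\theta^a)S^a\le a(1-\theta)S^a\le a(1-\theta)^{a/p}S^a\le aV^{a/p}.$$
Add the inequality $(M\vee Q)^a-M^a\le Q^a\le\Lambda^a$ and take expectations. $\square$

*Proof of Lemma 4.2.* Let $1<\beta<\alpha$. The function $\beta\mapsto\rho_\beta$ is convex, so $\rho_1\le1$ and (11) give $\rho_\beta<1$. Also $\sum_iC_i\le(\sum_iC_i^b)^{1/b}$, so $Q+\sum_iC_i$ has a finite moment of order $\alpha$ by (B).

Suppose that $K=\sup_n\|Z_n\|_{\lceil\beta\rceil-1}$ is finite. Apply Lemma 4.1 with $a=\beta$ and with $Z_n$ in place of $R$. Bounding $M^\beta$ by $\sum_i(C_iZ_{n,i})^\beta$, we get
$$E[Z_{n+1}^\beta]\le\rho_\beta E[Z_n^\beta]+(\beta+1)\,E\Big[\Big(Q+K\sum_{i=1}^NC_i\Big)^\beta\Big].$$
Since $\rho_\beta<1$, it follows that $\sup_nE[Z_n^\beta]<\infty$. For $\beta\le2$ the finiteness of $K$ is a hypothesis, so the lemma follows by induction on $\lceil\beta\rceil$. $\square$

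### 7.2. The integrability condition

*Proof of Lemma 4.3.* Let $S_b=\big(Q^b+\sum_{i=1}^N(C_iR_i)^b\big)^{1/b}$. Apply Lemma 4.1 to $Q^b$, $C_i^b$ and $R^b$, with $a=\alpha/b$. Its hypotheses hold by (B) and because $b(\lceil a\rceil-1)<\alpha$. We obtain $S_b<\infty$ a.s. and
$$E[S_b^\alpha-M^\alpha]<\infty.$$
Since $b\le1$, we have $\Psi\le S\le S_b$. Since $b<\alpha$, we have $\sum_i(C_iR_i)^\alpha\le S_b^\alpha$.

Put $\xi(v)=1(\Psi>v)-\sum_{i=1}^N1(C_iR_i>v)$, so that $E[\xi(v)]=\Delta(v)$. Both $1(\Psi>v)$ and $\sum_i1(C_iR_i>v)$ are at least $1(M>v)$. Subtracting $1(M>v)$ from each and integrating gives
$$\alpha\int_0^\infty|\xi(v)|\,v^{\alpha-1}dv\le(\Psi^\alpha-M^\alpha)+\Big(\sum_{i=1}^N(C_iR_i)^\alpha-M^\alpha\Big)\le2(S_b^\alpha-M^\alpha).$$
The right side has finite mean. This proves (5), and Theorem 3.1 with $\gamma=b$ yields (6). The same bound justifies Fubini's theorem when we take expectations in
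$$\alpha\int_0^\infty\xi(v)\,v^{\alpha-1}dv=\Psi^\alpha-\sum_{i=1}^N(C_iR_i)^\alpha,$$
and this gives (12). $\square$
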